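\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dx}{\Delta_x}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{{\mathcal{E}^1_\varepsilon}}
\DeclareMathOperator{\divv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\title[Hyperbolic Navier--Stokes equations]{A short proof of dissipativity for the 2D hyperbolic Navier--Stokes equations in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilyin, Rykov and Zelik showed that the hyperbolic relaxation of the 2D Navier--Stokes system with no-slip boundary conditions is globally solvable and uniformly dissipative when the relaxation parameter is small in terms of the data. A short direct proof of their theorem is given. One energy identity, applied to the velocity and to its time derivative, produces a functional that satisfies a linear differential inequality. No information on the limit Navier--Stokes flow is needed, and the resulting bounds are explicit.
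\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The hyperbolic Navier--Stokes equations
\begin{equation}\label{HNS}
\eb\Dt^2u+\Dt u+(u,\Nx)u+\Nx p=\Dx u+g,\qquad \divv u=0,
\end{equation}
with a small parameter $\eb>0$, are a relaxation approximation of the equations of a viscous incompressible fluid. Brenier, Natalini and Puel \cite{BNP} proved global existence and convergence as $\eb\to0$ on the two-dimensional torus. In the whole space, Paicu and Raugel \cite{PR} treated rougher data by means of Strichartz estimates, and Hachicha \cite{Hach} gave an approach based on energy estimates alone. Quasilinear variants are studied in \cite{RS,Sch}, and a recent two-parameter relaxation on the torus in \cite{HRZ}.

For a bounded domain $\Omega\subset\R^2$ with Dirichlet boundary conditions, the basic result is due to Ilyin, Rykov and Zelik \cite[Theorem 3.1]{IRZ}. Measure the pair $\xi_u=\{u,\Dt u\}$ by
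$$
\|\xi_u\|_\EE^2\sim\eb\|\Dt u\|_{H^1}^2+\|\Dt u\|_{L^2}^2+\|u\|_{H^2}^2 .
$$
Their theorem says that, if $\|\xi_u(0)\|_\EE\le R$ and $\eb\le\eb_0(R)$, then a unique strong solution exists for all time and
$$
\|\xi_u(t)\|_\EE\le Q(\|\xi_u(0)\|_\EE)e^{-\alpha t}+Q(\|g\|_{L^2})
$$
uniformly in $\eb$ and $R$. The proof in \cite{IRZ}, the only one known to us, is perturbative. It starts from the $H^2$-dissipativity of the Navier--Stokes solution $v$ and from bounds for $\Dt v$ and $\Dt^2v$. It then couples a weak-norm estimate for $u-v$ with two strong-norm estimates for $u$, closes this system on a finite time interval, adds an initial layer estimate for $\Dt u$, and iterates in time.

Our aim is to prove the same theorem without any of these steps. We apply one $L^2$ energy identity twice, to $u$ and to $w=\Dt u$. If $E_u$ and $E_w$ are the two energies, then for suitable constants $K$ and $M$ the functional
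$$
\Phi=(M+E_w)e^{KE_u}\quad\text{satisfies}\quad \frac{d}{dt}\Phi+2\Phi\le e^{CM}
$$
as long as $\sqrt\eb\,\|u\|_{H^2}$ is small. Since $\Phi$ dominates the full norm $\|\xi_u\|^2_\EE$, this smallness persists and the theorem follows.

Several ingredients are borrowed. The energy, which corresponds to the multiplier $u+2\eb\Dt u$, and its use while $\sqrt\eb\,\|u\|_{L^\infty}$ is small, come from \cite{BNP}. Multiplying a higher energy by a function of the basic one is a device of \cite[Lemma 1]{Hach}, where $g=0$ and the higher energy contains fractional space derivatives. Differentiating in time rather than in space goes back to Ladyzhenskaya's treatment of the 2D Navier--Stokes equations \cite{Lad}, and is also standard for damped wave equations, see \cite{BV}. What we add is that these devices fit together exactly in the norm of $\EE$, and that the equation itself converts the resulting bound into a dissipative one (Step 2 below).

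Section \ref{s2} collects the notation and the standard inequalities we use. Section \ref{s3} contains the complete proof, including existence, continuity in time and uniqueness. In Section \ref{s4} we enlarge the class of admissible data and comment on the boundary conditions.

\section{Preliminaries}\label{s2}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$. Throughout, $0<\eb\le1$, and the constants $C,C_0,C_1$ depend \emph{only on $\Omega$}. The value of $C$ may change from line to line.

Let $\HH$ and $V$ be the closures, in $L^2$ and $H^1$ respectively, of the smooth compactly supported solenoidal vector fields. Let $P$ be the orthoprojector of $[L^2(\Omega)]^2$ onto $\HH$ and let $A=-P\Dx$ be the Stokes operator, with $D(A)=V\cap[H^2(\Omega)]^2$. It is self-adjoint and positive, its inverse is compact, $D(A^{1/2})=V$, and
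$$
\|A^{1/2}z\|=\|\Nx z\|,\qquad \|z\|_{H^2}\le C\|Az\|,
$$
see \cite{Tem}. With $B(u,v):=P((u,\Nx)v)$ and $g\in\HH$, the Dirichlet problem for \eqref{HNS} reads
\begin{equation}\label{eq}
\eb\Dt^2u+\Dt u+Au+B(u,u)=g,\qquad \xi_u(0)=\{u_0,u_0'\}.
\end{equation}
As in \cite{IRZ}, the phase space is $E^1:=D(A)\times V$ with the norm
$$
\|\xi_u\|_\EE^2:=\eb\|\Nx\Dt u\|^2+\|\Dt u\|^2+\|Au\|^2 .
$$
A \emph{strong solution} is a function $u$ which satisfies \eqref{eq} in $\HH$ and for which $u$, $\Dt u$, $\Dt^2u$ are continuous in time with values in $D(A)$, $V$, $\HH$ respectively.

We need the usual properties of $B$. They follow from integration by parts, the H\"older and Poincar\'e inequalities, the embedding $H^2\subset L^\infty$ and the Ladyzhenskaya inequality $\|z\|^2_{L^4}\le C\|z\|\|z\|_{H^1}$. For $u,z\in D(A)$, we have $(B(u,z),z)=0$ and
\begin{gather}
\|B(u,z)\|+\|B(z,u)\|\le C_0\|Au\|\|\Nx z\|,\label{B1}\\
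|(B(z,u),z)|=|(B(z,z),u)|\le C\|z\|\|\Nx z\|\|\Nx u\|,\label{B2}\\
\|B(u,u)\|\le\|u\|_{L^4}\|\Nx u\|_{L^4}\le C\|u\|^{1/2}\|\Nx u\|\|Au\|^{1/2}.\label{B3}
\end{gather}
In particular, \eqref{B1} gives, for $u,v\in D(A)$,
\begin{equation}\label{Lip}
\|B(u,u)-B(v,v)\|\le C_0(\|Au\|+\|Av\|)\|\Nx(u-v)\|.
\end{equation}

To a smooth $D(A)$-valued function $z=z(t)$ we associate, following \cite{BNP}, the dissipation and the energy
\begin{equation}\label{DE}
\begin{aligned}
D_z&:=\eb\|\Dt z\|^2+\|\Nx z\|^2,\\
E_z&:=\|z+\eb\Dt z\|^2+\eb^2\|\Dt z\|^2+2\eb\|\Nx z\|^2\\
&\phantom{:}=2(z+\eb\Dt z,z)-\|z\|^2+2\eb D_z .
\end{aligned}
\end{equation}
Expanding the scalar product, one finds
\begin{equation}\label{id}
(\eb\Dt^2z+\Dt z+Az,\ z+2\eb\Dt z)=\frac12\frac d{dt}E_z+D_z .
\end{equation}
Moreover, by the triangle and Poincar\'e inequalities,
\begin{equation}\label{ED}
\|z\|^2+\eb\|\Nx z\|^2\le2E_z,\qquad E_z\le2\|z\|^2+3\eb D_z\le CD_z .
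\end{equation}

\section{The dissipative estimate}\label{s3}

The following is \cite[Theorem 3.1]{IRZ}, supplemented by explicit expressions for $\alpha$, $Q$ and $\eb_0$.

\begin{theorem}\label{main}
Let $g\in\HH$ and $R>0$. There is $\eb_0>0$ such that, whenever $0<\eb\le\eb_0$ and $\xi_u(0)\in E^1$ satisfies $\|\xi_u(0)\|_\EE\le R$, problem \eqref{eq} has a unique global strong solution, and
\begin{equation}\label{dis}
\|\xi_u(t)\|_\EE\le Q(\|\xi_u(0)\|_\EE)e^{-\alpha t}+Q(\|g\|),\qquad t\ge0 .
\end{equation}
One can take
$$
\alpha=1,\qquad Q(r)=Ce^{Cr^2},\qquad \eb_0=C^{-1}e^{-C(R^2+\|g\|^2)},
$$
where $C\ge1$ depends only on $\Omega$.
\end{theorem}

\begin{proof}
Let $P_N$ be the orthoprojector onto the span of the first $N$ eigenfunctions of $A$. In Steps 1--3, $u=u_N$ denotes the Galerkin approximation, that is, the $P_N\HH$-valued solution of
\begin{equation}\label{u}
\eb\Dt^2u+\Dt u+Au=P_N(g-B(u,u))
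\end{equation}
with the initial data $\{P_Nu_0,P_Nu_0'\}$. This is an ODE with a polynomial nonlinearity. Hence $u$ exists locally and is smooth in time, and $w:=\Dt u$ satisfies
\begin{equation}\label{w}
\eb\Dt^2w+\Dt w+Aw=-P_N(B(u,w)+B(w,u)).
\end{equation}
The projector $P_N$ increases none of our norms, and it drops out of all scalar products below because the test functions lie in $P_N\HH$.

We first work on an interval $[0,T]$ on which
\begin{equation}\label{small}
4C_0\sqrt\eb\,\|Au(t)\|\le1 .
\end{equation}
This assumption is removed in Step 4.

\subsection*{Step 1. Energy estimates for $u$ and $\Dt u$}
By \eqref{B1} and \eqref{small}, for both $z=u$ and $z=w$,
$$
2\eb\bigl(\|B(u,z)\|+\|B(z,u)\|\bigr)\|\Dt z\|\le\frac12\sqrt\eb\,\|\Nx z\|\|\Dt z\|\le\frac14D_z .
$$
We apply \eqref{id} to equations \eqref{u} and \eqref{w}. The last inequality and the cancellation $(B(u,z),z)=0$ leave only one term to estimate in each case, and \eqref{B2} and \eqref{ED} give
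\begin{align*}
\frac12\frac d{dt}E_u+\frac34D_u&\le|(g,u+2\eb\Dt u)|\le C\|g\|D_u^{1/2},\\
\frac12\frac d{dt}E_w+\frac34D_w&\le|(B(w,u),w)|\le C(D_uE_w)^{1/2}D_w^{1/2}.
\end{align*}
By Young's inequality, there is $C_1\ge1$ such that
\begin{equation}\label{two}
\frac d{dt}E_u+D_u\le C_1\|g\|^2,\qquad \frac d{dt}E_w+D_w\le C_1D_uE_w .
\end{equation}

\subsection*{Step 2. A linear differential inequality}
Set
$$
K:=C_1+1,\qquad M:=2+KC_1\|g\|^2,\qquad \Phi:=(M+E_w)e^{KE_u},
$$
and assume from now on that $4\eb M\le1$. By \eqref{two} and the product rule,
\begin{equation}\label{prod}
\frac d{dt}\Phi+2\Phi\le e^{KE_u}\bigl[(M-D_u)(M+E_w)-D_w\bigr].
\end{equation}
We claim that the right-hand side never exceeds $e^{CM}$. At times when $D_u\ge M$ it is nonpositive. At times when $D_u<M$, we have $\|\Nx u\|^2\le M$ and $E_u\le CM$. We read \eqref{u} as
\begin{equation}\label{read}
w+\eb\Dt w=P_N(g-B(u,u))-Au
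\end{equation}
and insert this into the last expression in \eqref{DE}. Using \eqref{B2} and the Poincar\'e inequality, we get
\begin{align*}
E_w&\le2(g-B(u,u)-Au,w)+2\eb D_w\\
&\le C\bigl(\|g\|+\|\Nx u\|^2+\|\Nx u\|\bigr)\|\Nx w\|+2\eb D_w\\
&\le CMD_w^{1/2}+2\eb D_w .
\end{align*}
Since $2\eb M\le1/2$, Young's inequality gives $ME_w\le CM^4+D_w$. Thus the bracket in \eqref{prod} is at most $M^2+CM^4$, while the factor in front of it is at most $e^{CM}$. As $M\ge2$, this proves the claim. Therefore $\frac d{dt}\Phi+2\Phi\le e^{CM}$, and
\begin{equation}\label{Phi}
\Phi(t)\le\Phi(0)e^{-2t}+e^{CM},\qquad t\in[0,T].
\end{equation}

\subsection*{Step 3. Comparison of $\Phi$ with the norm}
We show that, at each time, the quantity $r:=\|\xi_u\|_\EE$ satisfies
\begin{equation}\label{comp}
C^{-1}r^2\le\Phi\le CMe^{Cr^2}.
\end{equation}

For the lower bound, write \eqref{read} as the stationary problem
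$$
Au+P_NB(u,u)=f,\qquad f:=P_Ng-(w+\eb\Dt w),
$$
where $\|f\|^2\le2(M+E_w)$. Testing with $u$ gives $\|\Nx u\|^2\le\|f\|\|u\|$. Hence, by \eqref{B3},
$$
\|Au\|\le\|f\|+C\|u\|\|f\|^{1/2}\|Au\|^{1/2},
$$
and so $\|Au\|\le C(1+\|u\|^2)\|f\|$. In view of \eqref{ED} and $K\ge2$,
$$
r^2\le2E_w+\|Au\|^2\le C(1+E_u)^2(M+E_w)\le C\Phi .
$$

For the upper bound, note that $E_u\le CD_u\le Cr^2$. By \eqref{read} and \eqref{B1}, $\|w+\eb\Dt w\|\le\|g\|+r+Cr^2$. Together with $\|w\|^2+\eb\|\Nx w\|^2\le r^2$, this gives $E_w\le C(M+r^4)$, and \eqref{comp} follows.

We now combine \eqref{Phi} with \eqref{comp} and use $Me^{Cr^2}\le M^2+e^{2Cr^2}$. The result is
\begin{equation}\label{disN}
\|\xi_{u_N}(t)\|_\EE\le Q(\|\{u_0,u_0'\}\|_\EE)e^{-t}+Q(\|g\|),\qquad t\in[0,T],
\end{equation}
where $Q(r)=Ce^{Cr^2}$ with $C\ge1$.

\subsection*{Step 4. End of the proof}
Put $L:=Q(R)+Q(\|g\|)\ge R$ and let
\begin{equation}\label{eps}
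\eb\le\min\{(4M)^{-1},(8C_0L)^{-2}\}.
\end{equation}
This holds for all $\eb\le\eb_0$ with $\eb_0$ of the stated form. At $t=0$ the left-hand side of \eqref{small} is at most $1/2$. If it reached the value $1$ at a first time $T$, then \eqref{disN} would give $\|Au_N(T)\|\le L$, so it would be at most $1/2$ at that time, a contradiction. Hence \eqref{small} and \eqref{disN} hold on the whole interval of existence of $u_N$. In particular, $\xi_{u_N}$ is bounded and $u_N$ is global.

The rest is routine, and $\eb$ is now fixed.

\emph{Existence.} By \eqref{disN} and \eqref{u}, the functions $u_N$, $\Dt u_N$, $\Dt^2u_N$ are bounded in $D(A)$, $V$, $\HH$ respectively, uniformly in $N$ and $t$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\xi_{u_N}\to\xi_u$ in $C([0,T];V\times\HH)$ for every $T$. It follows that $\xi_{u_N}(t)\to\xi_u(t)$ weakly in $E^1$ for every $t$, and that $\Dt^2u_N\to\Dt^2u$ and $Au_N\to Au$ weakly-star in $L^\infty(\R_+;\HH)$. The nonlinear terms converge by \eqref{Lip}. Thus $u$ takes the prescribed initial data and solves \eqref{eq} for almost all $t$. Estimate \eqref{dis} follows from \eqref{disN} by weak lower semicontinuity of the norm.

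\emph{Continuity in time.} The functions $u$ and $\Dt u$ are Lipschitz with values in $V$ and $\HH$ respectively. By \eqref{Lip}, $h:=g-B(u,u)-\Dt u$ is then Lipschitz with values in $\HH$, and $\eb\Dt^2u+Au=h$. Put $\Lambda:=(A/\eb)^{1/2}$ and $a:=u_0-A^{-1}h(0)\in D(A)$. Solving for each eigenmode and integrating by parts in Duhamel's formula, we obtain
\begin{align*}
u(t)&=A^{-1}h(t)+\cos(t\Lambda)a+\Lambda^{-1}\sin(t\Lambda)u_0'\\
&\qquad-\int_0^t\cos((t-s)\Lambda)A^{-1}h'(s)\,ds,\\
\Dt u(t)&=-\Lambda\sin(t\Lambda)a+\cos(t\Lambda)u_0'
+\int_0^t\Lambda\sin((t-s)\Lambda)A^{-1}h'(s)\,ds .
\end{align*}
Since $h'\in L^\infty(\R_+;\HH)$, these expressions are continuous in $D(A)$ and $V$ respectively. Then $\eb\Dt^2u=h-Au$ is continuous in $\HH$, so $u$ is a strong solution.

\emph{Uniqueness.} Let $u,v$ be strong solutions with the same data and let $z:=u-v$. Testing the difference of the equations with $\Dt z$ and using \eqref{Lip}, we get
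$$
\frac12\frac d{dt}D_z+\|\Dt z\|^2\le C_0(\|Au\|+\|Av\|)\|\Nx z\|\|\Dt z\| .
$$
Hence $\frac d{dt}D_z\le C(\|Au\|+\|Av\|)^2D_z$. Since $D_z(0)=0$, Gronwall's inequality gives $z=0$.
\end{proof}

\section{An extension and concluding remarks}\label{s4}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Larger initial data}
The exponential factor in $\Phi$ involves only the basic energy. As a result, data that are bounded in $L^2$ may have $\EE$-norm as large as a small multiple of $\eb^{-1/2}$.

\begin{proposition}
There is $C_*\ge1$, depending only on $\Omega$, such that problem \eqref{eq} has a unique global strong solution, satisfying \eqref{dis}, whenever $\xi_u(0)\in E^1$ and
$$
\eb\bigl(1+\|\xi_u(0)\|_\EE^2\bigr)\le C_*^{-1}e^{-C_*(\|u_0\|^2+\|g\|^2)} .
$$
\end{proposition}

\begin{proof}
Let $r:=\|\xi_u(0)\|_\EE$ and $\rho:=\|u_0\|$, and consider a Galerkin approximation at $t=0$. Since $\eb r^2\le1$, \eqref{ED} gives $E_u\le2\rho^2+C$. From \eqref{B3} and $\|\Nx u\|^2\le\|u\|\|Au\|$ we get $\|B(u,u)\|\le C\rho r$. Then \eqref{read} gives $E_w\le C(M+(1+\rho^2)r^2)$, so $\Phi(0)\le CM(1+r^2)e^{C\rho^2}$. By \eqref{Phi} and \eqref{comp}, as long as \eqref{small} holds and $4\eb M\le1$,
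$$
\|\xi_{u_N}(t)\|_\EE^2\le C(1+r^2)e^{C(\rho^2+\|g\|^2)}=:L^2 .
$$
If $C_*$ is large enough, \eqref{eps} holds with this $L$, and Step 4 applies unchanged.
\end{proof}

\subsection{The role of the boundary conditions}
The multiplier $A\Dt u$ is the obvious one for the space $E^1$, but it is delicate under the no-slip condition. For $f\in[L^2(\Omega)]^2$, a bound $|(f,Az)|\le C_f\|\Nx z\|$ for all $z\in D(A)$ holds only if $Pf\in V$. For $f=(u,\Nx)u$ this can fail even when $u=(u^1,u^2)$ is smooth, solenoidal and compactly supported.

Indeed, write $f=Pf+\Nx q$ and suppose that $Pf\in V$. Then $\Nx q=0$ on $\partial\Omega$, so $q$ is constant on each boundary curve. The field $\psi=(x_1,-x_2)$ is a gradient, so $(Pf,\psi)=0$. It is also solenoidal in the whole plane, so $(\Nx q,\psi)=0$. Hence
$$
0=(f,\psi)=\|u^2\|^2-\|u^1\|^2,
$$
which is false for a general $u$. This is a version of the Dobrokhotov--Shafarevich identities \cite{DS}.

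Consequently, the bounds for terms such as $((v,\Nx)v,A\Dt u)$ by the $H^1$-norm of $\Dt u$, used in Step 2 of the proof in the arXiv version of \cite{IRZ}, do not follow from integration by parts in $x$ alone. The issue does not arise above, since $\Dt u$ satisfies the same boundary condition as $u$ and the nonlinearity is never estimated in a norm stronger than that of $L^2$.

\end{document}
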